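\documentclass[preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Polarization amplitude, superfluid weight, and the Mott gap in the one-dimensional bosonic Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the localization criterion of Kohn, Resta, and Sorella is exact for the one-dimensional bosonic Hubbard model at integer filling. At every coupling, the ground state variance of the total position is of the order of the system size $L$ if and only if the Mott gap is open. When the gap is closed, the variance per site diverges. When it is open, the superfluid weight is exponentially small in $L$. We also treat the Baeriswyl wave function analytically. A sum rule gives its variance and shows that its size scaling exponent is exactly one. Its superfluid weight, previously argued to vanish identically, is positive on every finite ring and decays exponentially with $L$. At unit filling our upper and lower bounds on the decay rate agree to leading order for a large variational parameter.
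\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gersch and Knollman~\cite{Gersch} and of Fisher {\it et al.}~\cite{Fisher}, the bosonic Hubbard model (BHM) has been the standard setting for the transition between a Mott insulator and a superfluid. For the chain at unit filling, exact diagonalization~\cite{Kashurnikov} and the density matrix renormalization group~\cite{Kuhner} place the closing of the Mott gap near $J/U\approx0.6$, in the convention used below. Convergent expansions control the insulator at small $J/U$~\cite{Fernandez}, but do not reach this point.

Kohn~\cite{Kohn} proposed that an insulator can be recognized from its ground state alone. Resta and Sorella~\cite{RestaSorella} expressed this through the polarization amplitude: the variance $\sigma^2$ of the total position should be proportional to $L$ in an insulator and grow faster in a conductor. One direction is well understood, since a spectral gap implies $\sigma^2=O(L)$~\cite{LSM,Souza,Tasaki,Yao}. The converse is needed whenever a gap is inferred from a polarization calculation. It is a separate problem~\cite{Indices}, and it cannot hold in general, because Anderson insulators are localized and gapless~\cite{RestaReview}. We know of no earlier proof of it for a nonintegrable interacting model.

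For the BHM, Het\'enyi, Martelo, and Tanatar~\cite{HMT} fitted $\sigma^2\propto L^\gamma$ on rings of up to fourteen sites and saw $\gamma$ rise from one to two near the transition. They also introduced a superfluid weight for variational states. They argued that it is zero for the Baeriswyl wave function (BWF) at integer filling, and supported this with a Monte Carlo estimate $\gamma\approx1$.

Here we prove the converse for the exact ground state, at every integer filling and every coupling: $\sigma^2/L$ is bounded if and only if the Mott gap is open. We first show that a bounded $\sigma^2/L$ makes the one-body density matrix decay faster than $|x|^{-3/2}$ on average. We then show that gapless particles and holes are incompatible with such a decay. For the BWF we prove $\gamma=1$, compute the coefficient of $L$, and find that the superfluid weight is exponentially small rather than zero.

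Section~\ref{sec:model} defines the model and derives the correlation inequality on which the proofs rest. Sections~\ref{sec:weight} and~\ref{sec:polarization} treat the superfluid weight and the polarization amplitude, in each case first for the BWF and then for the ground state. The main theorem is stated and proved in Sec.~\ref{sec:results}. A discussion and a conclusion follow, and two finite-size estimates are derived in the Appendix.

\section{Model and methods}
\label{sec:model}

On a ring of $L\ge3$ sites with Peierls phase $\Phi$, the Hamiltonian is
\begin{equation}
H(\Phi)=T(\Phi)+U\sum_x n_x(n_x-1),\qquad
T(\Phi)=-J\sum_x\left(e^{i\Phi}c^\dagger_{x+1}c_x+\text{H.c.}\right),
\end{equation}
with $J,U>0$. We omit the argument when $\Phi=0$, and $|x|$ denotes the distance from site $0$ along the ring. The particle number is $N=\rho L$, where $\rho$ is a positive integer. The letter $C$ denotes positive constants that are independent of $L$ and uniform for $(J,U)$ in compact subsets of $(0,\infty)^2$.

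Let $E_L(M)$ be the lowest energy of $M$ particles. By the Perron--Frobenius theorem the corresponding state is unique and has positive amplitudes in the occupation basis, so it is translation and reflection invariant. For $M=N$ we call the normalized state $\Psi$ and write $\langle\cdot\rangle$ for its expectation values. The energy density $e(r)=\lim E_L(M)/L$, with $M/L\to r$, exists and is convex by the usual subadditivity argument~\cite{Ruelle}. The charge gap of the ring and the Mott gap are
\begin{equation}
\Delta_L=E_L(N+1)+E_L(N-1)-2E_L(N),\qquad
\Delta=e'(\rho+0)-e'(\rho-0).
\end{equation}
The Appendix shows that $\Delta_L\to\Delta$. The BWF is $\Psi_B=e^{-\alpha T}|\infty\rangle$, where $\alpha>0$ and $|\infty\rangle$ has $\rho$ particles on each site.

Our method for the ground state is to take two copies of the system and rotate them into each other. This device goes back to classical correlation inequalities~\cite{Ginibre,Lebowitz,Ellis}, and was used for Griffiths inequalities in the BHM in Refs.~\cite{Miyao,Farhat}. Let $a_x$ and $b_x$ be the bosons of the two copies, and put
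\begin{equation}
p_x=(a_x+b_x)/\sqrt2,\qquad q_x=i(a_x-b_x)/\sqrt2 .
\end{equation}
Then $2a_xb_x=p_x^2+q_x^2$. With $\nu_x=p_x^\dagger p_x+q_x^\dagger q_x$ we obtain
\begin{equation}
\label{eq:double}
H_a+H_b=T_p+T_q+U\sum_x\left[\nu_x(\nu_x-1)-\tfrac12(p_x^{\dagger2}+q_x^{\dagger2})(p_x^2+q_x^2)\right].
\end{equation}
All off-diagonal elements are nonpositive in the $(p,q)$ occupation basis. For $2M$ particles in total, this matrix has two irreducible blocks, with an even or an odd number of $q$ particles. They consist of the states that are even or odd under exchange of the copies. Each block has a unique lowest state, with positive amplitudes.

The lowest even state overlaps $(p_0^{\dagger2}+q_0^{\dagger2})^M|0\rangle=(2a_0^\dagger b_0^\dagger)^M|0\rangle$. By uniqueness it has $M$ particles in each copy, so it is the product of the two ground states. In particular, $\Xi=\Psi\otimes\Psi$ has nonnegative amplitudes in the $(p,q)$ basis. Comparison with the symmetrized product of the $M\pm1$ ground states shows that $E_L(M)$ is strictly convex in $M$. Hence $\Delta_L>0$.

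For $M=N$, the lowest odd state overlaps the nonnegative vector $(p_0^\dagger q_0+q_0^\dagger p_0)\Xi=i(b_0^\dagger a_0-a_0^\dagger b_0)\Xi$. Its energy is therefore at least $E_L(N+1)+E_L(N-1)$. If $\Psi'$ is an excited $N$-particle state of energy $E'$, then $\Psi\otimes\Psi'-\Psi'\otimes\Psi$ is odd, and so
\begin{equation}
\label{eq:neutral}
E'-E_L(N)\ge\Delta_L .
\end{equation}

Define $\mu=[E_L(N+1)-E_L(N-1)]/2$ and $K=H-E_L(N)-\mu(\sum_xn_x-N)$. Then $K\Psi=0$, and $K\ge0$ by convexity. The lowest eigenvalue of $K$ for $N\pm1$ particles is $\Delta_L/2$.

Consider a product of two annihilation operators, labeled $1,2$, and two creation operators, labeled $3,4$. They may stand in any order, separated by factors $e^{-tK}$ with arbitrary $t\ge0$. Let $\langle1234\rangle$ be its expectation, and let $\langle ij\rangle$ be the expectation after the other two labeled operators are deleted. We claim that
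\begin{equation}
\label{eq:four}
\bigl|\langle1234\rangle-\langle13\rangle\langle24\rangle\bigr|\le\langle14\rangle\langle23\rangle .
\end{equation}
To prove this, form the same product in the state $\Xi$, with $K_a+K_b$ in place of $K$ and with $p$ or $q$ in place of each $c$. Every factor has nonnegative matrix elements, so the result is nonnegative. Use $q$ for the labels $(2,4)$, $(2,3)$, and $(1,2)$ in turn, and $p$ for the other two. Expanding in $a$ and $b$, and using number conservation in each copy, gives
\begin{align*}
\langle1234\rangle+\langle13\rangle\langle24\rangle-\langle14\rangle\langle23\rangle&\ge0,\\
\langle1234\rangle-\langle13\rangle\langle24\rangle+\langle14\rangle\langle23\rangle&\ge0,\\
-\langle1234\rangle+\langle13\rangle\langle24\rangle+\langle14\rangle\langle23\rangle&\ge0.
\end{align*}
These imply Eq.~(\ref{eq:four}).

We also need uniform bounds on $\mu$ and on the occupation numbers. They follow from
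\begin{equation}
\label{eq:comm}
[K,c_x]=J(c_{x+1}+c_{x-1})+(\mu-2Un_x)c_x .
\end{equation}
Equation~(\ref{eq:four}) gives $\langle n_0(n_0-1)\rangle\le2\rho^2$, and the trial states $c_0\Psi$ and $c_0^\dagger\Psi$ then give $-2J\le\mu\le4U\rho$. Since $K\ge0$, we have $\langle c_0^{\dagger k}[K,c_0^k]\rangle\ge0$. With H\"older's inequality for the hopping term, this yields
\[
2U\langle (c_0^\dagger)^{k+1}c_0^{k+1}\rangle\le(4U\rho+2J)\langle n_0^k\rangle .
\]
By induction, every moment $\langle n_0^k\rangle$ is bounded uniformly in $L$.

Finally, we introduce the particle and hole propagators and the one-body density matrix,
\begin{equation}
G_t^+(x)=\langle c_xe^{-tK}c_0^\dagger\rangle,\qquad
G_t^-(x)=\langle c_x^\dagger e^{-tK}c_0\rangle,\qquad
g(x)=\langle c_x^\dagger c_0\rangle .
\end{equation}
They are even in $x$, and $0\le G_t^\pm(x)\le G_t^\pm(0)\le\rho+1$. Let $N_0=\sum_xg(x)$ and $P^\pm(t)=\sum_xG_t^\pm(x)$. Then
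\begin{equation}
\label{eq:mass}
e^{-t\Delta_L/2}\le P^\pm(t)\le(N_0+1)e^{-t\Delta_L/2}.
\end{equation}
The upper bound is the spectral theorem for the zero-momentum mode. For the lower bound, Eq.~(\ref{eq:four}) gives
\[
\bigl|\langle c_xe^{-tK}n_ue^{-t'K}c_0^\dagger\rangle-\rho\,G^+_{t+t'}(x)\bigr|\le G_t^+(x-u)\,G_{t'}^+(u).
\]
The expression between the bars sums over $u$ to $G^+_{t+t'}(x)$. Hence $P^+(t+t')\le P^+(t)P^+(t')$, and $P^+(t)\ge\lim_{k\to\infty}P^+(kt)^{1/k}$. This limit is $e^{-t\Delta_L/2}$, because $\sum_xc_x^\dagger\Psi$ overlaps the positive ground state of $N+1$ particles. The argument for $P^-$ is the same, with the sum over $u$ equal to $-G^-_{t+t'}(x)$.

\section{Superfluid weight}
\label{sec:weight}

The variational superfluid weight of Ref.~\cite{HMT} is
\begin{equation}
n_S^B=-\frac1{2\alpha L}\,\partial_\Phi^2\ln Q(\alpha,\Phi)\Big|_{\Phi=0},\qquad
Q(\alpha,\Phi)=\langle\infty|e^{-2\alpha T(\Phi)}|\infty\rangle .
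\end{equation}
Expanding the exponential gives a sum over sequences of hops that begin and end in $|\infty\rangle$. In such a sequence the same net number $W$ of particles crosses every bond. Thus $Q=\sum_WQ_We^{i\Phi LW}$, with $Q_W=Q_{-W}>0$. Writing an overbar for the average with weights $Q_W$, we obtain the analog of the winding number formula of Pollock and Ceperley~\cite{Pollock},
\begin{equation}
\label{eq:winding}
n_S^B=\frac{L}{2\alpha}\,\overline{W^2}>0 .
\end{equation}

To bound it, take an imaginary phase $\Phi=i\eta$ and put $s=4\alpha J\rho$. The operators $T(\Phi)$ are all diagonal in the momentum occupation basis. The eigenvalues of $T(0)-T(i\eta)$ have real part at most $2JN(\cosh\eta-1)$. Therefore
\[
\overline{e^{-\eta LW}}=\bigl\langle e^{2\alpha[T(0)-T(i\eta)]}\bigr\rangle_B\le e^{Ls(\cosh\eta-1)},
\]
where $\langle\cdot\rangle_B$ is the normalized expectation in $\Psi_B$. The choice $\sinh\eta=1/s$ gives
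\begin{equation}
\label{eq:tail}
\frac{Q_W}{Q(\alpha,0)}\le e^{-\kappa L-\eta L(|W|-1)},\qquad
\kappa=\operatorname{arsinh}\frac1s+s-\sqrt{1+s^2}>0 .
\end{equation}
At fixed $\alpha$ and any integer filling we thus have
\begin{equation}
\label{eq:Bupper}
n_S^B\le[1+o(1)]\,\frac L\alpha\,e^{-\kappa L}.
\end{equation}

For $\rho=1$ there is a corresponding lower bound. A single particle is displaced by $d\in\mathbb Z$ with weight $I_d(s)$, a modified Bessel function. Hence $Q_W$ is the sum of $\prod_xI_{d_x}(s)$ over all $(d_x)$ such that $x\mapsto x+d_x$ permutes the ring and $\sum_xd_x=LW$. These are the flux sectors of one-dimensional random permutations~\cite{Biskup}. The shifts $d_x\to d_x\pm1$ map the sector $W=0$ bijectively onto $W=\pm1$. By the Cauchy--Schwarz inequality,
\[
Q_1=\sqrt{Q_1Q_{-1}}\ge\sum_{(d_x):\,W=0}\ \prod_x\sqrt{I_{d_x+1}(s)\,I_{d_x-1}(s)} .
\]

Neumann's formula~\cite{DLMF} states that $I_j(s)I_k(s)=\frac2\pi\int_0^{\pi/2}I_{j+k}(2s\cos\theta)\cos[(j-k)\theta]\,d\theta$ for $j+k>-1$. It shows that $I_{d+1}I_{d-1}/I_d^2$ is the average of $\cos2\theta$ with weight $I_{2|d|}(2s\cos\theta)$. The function $I_{2|d|}(y)/I_0(y)$ is nondecreasing in $y$, since the ratio of the two power series coefficients is nondecreasing in the order. The average is therefore smallest at $d=0$, where it equals $(I_1/I_0)^2$. It follows that $Q_1\ge(I_1/I_0)^LQ_0$, and
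\begin{equation}
\label{eq:Blower}
n_S^B\ge[1-o(1)]\,\frac L\alpha\left[\frac{I_1(s)}{I_0(s)}\right]^L\qquad(\rho=1).
\end{equation}
The decay rates in Eqs.~(\ref{eq:Bupper}) and (\ref{eq:Blower}) are both $1/(2s)+O(s^{-2})$. For large $\alpha J$ the decay length is thus asymptotic to $8\alpha J$.

For the exact ground state the superfluid weight is $n_S=L^{-1}\partial_\Phi^2E_L(N;\Phi)|_{\Phi=0}$. Let $m$ run over configurations of $N-1$ particles, and put $\phi_x(m)=(c_x\Psi)(m)>0$. For a real function $h$ of $N$-particle configurations, let $h_x(m)$ be its value when a particle at $x$ is added to $m$. The equation $K\Psi=0$ gives
\begin{equation}
\label{eq:dirichlet}
\langle h\Psi|K|h\Psi\rangle=J\sum_{x,m}\phi_x\phi_{x+1}(h_{x+1}-h_x)^2 .
\end{equation}
Following Leggett~\cite{Leggett}, consider the trial states $e^{i\Phi h}\Psi$ for $H(\Phi)$. Their energy above $E_L(N)$ is $2J\sum_{x,m}\phi_x\phi_{x+1}\{1-\cos[\Phi(1-h_{x+1}+h_x)]\}$. The first-order correction to $\Psi$ is purely imaginary, so the best $h$ reproduces the exact second-order energy. Using also $1-\cos y\le y^2/2$, we get
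\begin{gather}
\label{eq:nS}
n_S=\frac{2J}L\min_h\sum_{x,m}\phi_x\phi_{x+1}(1-h_{x+1}+h_x)^2\le\frac{2JN}L,\\
\label{eq:parabola}
E_L(N;\Phi)\le E_L(N)+\tfrac12Ln_S\Phi^2 .
\end{gather}
These two formulas hold for any particle number.

\section{Polarization amplitude}
\label{sec:polarization}

We define the twist operator, the polarization amplitude, and the variance by
\begin{equation}
\Omega=e^{i\vartheta},\qquad\vartheta=\frac{2\pi}L\sum_xx(n_x-\rho),\qquad
Z=\langle\Omega\rangle,\qquad\sigma^2=\frac{L^2}{2\pi^2}(1-|Z|).
\end{equation}
Reflection symmetry makes $Z$ real. This $\sigma^2$ is the finite-difference variance of Ref.~\cite{HMT}, with the origin at the center of the distribution. The Resta--Sorella expression $-(L^2/2\pi^2)\ln|Z|$ is at least $\sigma^2$, and is asymptotic to it when $\sigma^2=o(L^2)$. The criterion proved below therefore holds for either definition.

For the BWF we use $\Omega|\infty\rangle=|\infty\rangle$, $\Omega T\Omega^\dagger=T(2\pi/L)$, and $T(0)+T(2\pi/L)=2\cos(\pi/L)\,T(\pi/L)$. They give the exact formula
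\begin{equation}
Z_B=\frac{Q(\alpha',\pi/L)}{Q(\alpha,0)},\qquad\alpha'=\alpha\cos\frac\pi L .
\end{equation}
The phase $\pi/L$ multiplies $Q_W$ by $(-1)^W$, which by Eq.~(\ref{eq:tail}) is an exponentially small relative change. The remaining ratio is $\langle e^{2(\alpha-\alpha')T}\rangle_B$. Its exponent has norm $O(1/L)$, so $Z_B=1+\pi^2\alpha\langle T\rangle_B/L^2+O(L^{-2})$. This is the sum rule
\begin{equation}
\label{eq:sumrule}
\sigma_B^2=-\frac\alpha2\langle T\rangle_B+O(1).
\end{equation}
Clearly $-\langle T\rangle_B\le2J\rho L$. Convexity of $\ln Q$ in $\alpha$ gives $-2\alpha\langle T\rangle_B\ge\ln Q(\alpha,0)$. Keeping only hops on disjoint bonds gives $Q(\alpha,0)\ge[1+4\alpha^2J^2\rho(\rho+1)]^{\lfloor L/2\rfloor}$. Hence $\gamma=1$ exactly for the BWF.

For the ground state we derive three bounds. The first is the usual twist estimate~\cite{LSM,Souza}. By Eq.~(\ref{eq:neutral}), $(1-Z^2)\Delta_L\le\langle\Omega^\dagger K\Omega\rangle\le4\pi^2J\rho/L$, so
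\begin{equation}
\label{eq:SWM}
\sigma^2\le2J\rho L/\Delta_L .
\end{equation}

The second relates $Z$ to the superfluid weight. In Eq.~(\ref{eq:nS}) take $h=\lambda\sin\vartheta/[2\sin(\pi/L)]$, and use $2\phi_x\phi_{x+1}\le\phi_x^2+\phi_{x+1}^2$. This gives
\[
n_S\le J\rho\sum_\pm\bigl\langle[1-\lambda\cos(\vartheta\pm\pi/L)]^2\bigr\rangle
\le2J\rho\,[1-2\lambda Z\cos(\pi/L)+\lambda^2].
\]
Optimizing over $\lambda$, we find
\begin{equation}
\label{eq:nSZ}
\frac{n_S}{2J\rho}\le1-Z^2\cos^2\frac\pi L\le\frac{\pi^2(4\sigma^2+1)}{L^2}.
\end{equation}
A superfluid weight that stays positive as $L\to\infty$ therefore forces $\gamma=2$. Unlike the quantum metric bound of Ref.~\cite{Salerno}, this inequality does not involve the gap.

The third bound shows that $\sigma^2$ controls the decay of $g$. With $\Gamma=\sum_x|x|^2g(x)^2$, it reads
\begin{equation}
\label{eq:uncertainty}
Z^2\,\Gamma\le\pi^2N_0(N_0+1)\,\sigma^2/L .
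\end{equation}
It is an uncertainty relation between $\Omega$ and the Hermitian operator
\[
O=\sum_{x,y}f(x-y)\,c_x^\dagger c_y,\qquad f(r)=(1-e^{2\pi ir/L})\,g(r).
\]
Let $o$ and $o'$ be the means of $O$ in $\Psi$ and in $\Omega\Psi$. Conjugation by $\Omega$ multiplies $f(r)$ by $e^{-2\pi ir/L}$, so
\[
D\equiv o-o'=L\sum_r|f(r)|^2\ge16\,\Gamma/L .
\]
Regard $|f|$ and $g$ as circulant matrices. The eigenvalues of $g$ lie in $[0,N_0]$. By Eq.~(\ref{eq:four}), the variance of $O$ in either state is at most $\operatorname{Tr}[\,|f|(g+1)|f|g\,]\le N_0(N_0+1)D$. Now
\[
DZ=\langle\Psi|(O-o')\Omega\Psi\rangle-\langle(O-o)\Psi|\Omega\Psi\rangle .
\]
The vector $(O-o')\Omega\Psi$ is orthogonal to $\Omega\Psi$, and $(O-o)\Psi$ is orthogonal to $\Psi$. Each term is therefore bounded in modulus by $[N_0(N_0+1)D(1-Z^2)]^{1/2}$. Thus $Z^2D\le4N_0(N_0+1)(1-Z^2)$, and Eq.~(\ref{eq:uncertainty}) follows from $1-Z^2\le4\pi^2\sigma^2/L^2$.

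We can eliminate $N_0$ from this bound. For $Z\ne0$ put $\Lambda=\pi^2\sigma^2/(LZ^2)$. The Cauchy--Schwarz inequality gives $N_0\le\rho(2R+1)+(2\Gamma/R)^{1/2}$ for any positive integer $R$. For $R=\lceil8\Lambda\rceil$ the last term is at most $(N_0+1)/2$. Hence
\begin{equation}
\label{eq:N0}
N_0+1\le8\rho(4\Lambda+1),\qquad\Gamma\le\Lambda(N_0+1)^2 .
\end{equation}

\section{Exact results}
\label{sec:results}

\noindent{\bf Theorem.} {\it Consider the ground state of the BHM at a positive integer filling $\rho$.

(a) For every $A>0$ and every compact set of couplings $(J,U)\in(0,\infty)^2$, there is a $\Delta_*>0$ such that, for all $L\ge3$, the bound $\sigma^2\le AL$ implies $\Delta_L\ge\Delta_*$.

(b) If $\Delta=0$, then $\sigma^2/L\to\infty$. If in addition $\limsup L\Delta_L>0$, then $\limsup\sigma^2/L^2>0$.

(c) If $\Delta>0$, there is a constant $C_1$ such that $L/C_1\le\sigma^2\le C_1L$ and $n_S\le C_1e^{-L/C_1}$ for all large $L$.}

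\medskip

We prove (a) by contradiction, in three steps. Suppose that $\sigma^2\le AL$ and $\Delta_L\to0$ along a sequence of rings and couplings. Since $\Delta_L$ is positive and continuous in the couplings, $L\to\infty$ along this sequence. Then $|Z|\to1$, and by Eq.~(\ref{eq:N0}) both $N_0$ and $\Gamma$ stay bounded. In this argument the constants $C$ may depend on $A$.

\medskip

{\it Step 1: The propagators keep their weight in the limit.} By Eq.~(\ref{eq:comm}),
\begin{align*}
\partial_tG_t^+(x)&=J[G_t^+(x+1)+G_t^+(x-1)]+\mu G_t^+(x)-2U\langle n_xc_xe^{-tK}c_0^\dagger\rangle,\\
\partial_tG_t^-(x)&=-J[G_t^-(x+1)+G_t^-(x-1)]-\mu G_t^-(x)+2U\langle c_x^\dagger n_xe^{-tK}c_0\rangle .
\end{align*}
The expectation in the first line is nonnegative. The one in the second line is at most $2\rho G_t^-(x)$, by Eq.~(\ref{eq:four}). Consequently $\sum_x(1+|x|)^{1/4}G_t^\pm(x)$ grows at most by a factor $e^{Ct}$. At $t=0$ this sum is bounded, by the Cauchy--Schwarz inequality and the bound on $\Gamma$. At fixed $t$ the tails of $G_t^\pm$ are therefore uniformly small.

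Pass to a subsequence along which $G_t^\pm(x)$ converges for all integers $x$ and $t\ge0$. By Fatou's lemma and Eq.~(\ref{eq:mass}), the limits satisfy
\begin{equation}
\label{eq:limit}
\sum_{x\in\mathbb Z}x^2g(x)^2<\infty,\qquad
1\le\sum_{x\in\mathbb Z}G_t^\pm(x)\le C\quad\text{for all }t .
\end{equation}

\medskip

{\it Step 2: The particle or the hole must spread.} We show that the limits obey
\begin{equation}
\label{eq:spread}
G_t^+(0)\,G_t^-(0)\to0\qquad(t\to\infty).
\end{equation}
We work on a finite ring, and first compare the vectors $\phi_x=c_x\Psi$ at different sites. Inequalities between vectors are meant componentwise.

Let $K_x=K+2Un_x$, let $y$ be a neighbor of $x$, and let $\lambda\ge2$. Equation~(\ref{eq:comm}) and $\mu\ge-2J$ give $(K_x+\lambda J)\phi_x\ge J\phi_y$. The operator $K_x$ is positive semidefinite with nonpositive off-diagonal elements, so $(K_x+\lambda J)^{-1}$ has nonnegative matrix elements. Therefore
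\begin{equation}
\label{eq:compare}
\phi_y\le\lambda\phi_x+\zeta,\qquad
\zeta=(K_x+\lambda J)^{-1}K_x\phi_y,\qquad\|\zeta\|\le C/\lambda .
\end{equation}
Here $\|K_x\phi_y\|\le C$ by Eq.~(\ref{eq:comm}) and the moment bounds.

Fix an integer $r\ge1$ and $\epsilon>0$. Apply Eq.~(\ref{eq:compare}) successively from site $r$ towards site $0$, choosing each new $\lambda$ large compared with the product of the earlier ones. This gives a number $\lambda_*=\lambda_*(r,\epsilon)$, independent of $L$, such that
\[
\phi_r\le\tfrac12\lambda_*\phi_x+\zeta_x,\qquad\|\zeta_x\|\le\epsilon/(r+1),\qquad0\le x\le r .
\]
Call a configuration $m$ good if $\phi_r(m)\le\lambda_*\phi_x(m)$ for all $0\le x\le r$, and bad otherwise. On a bad configuration $\phi_r\le2\zeta_x$ for some $x$. Hence $\|1_{\rm bad}\,\phi_r\|\le2\epsilon$.

Now define $h\ge0$ by $h\Psi=e^{-tK}c_0^\dagger c_r\Psi$. The spectral theorem gives
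\[
\langle h\rangle=g(r),\qquad\langle h^2\rangle\le C,\qquad\langle h\Psi|K|h\Psi\rangle\le C/t .
\]
We estimate
\[
Y\equiv\langle c_r^\dagger c_0\,e^{-tK}c_0^\dagger c_r\rangle=\sum_m\phi_r\phi_0h_0 .
\]
By two applications of the Cauchy--Schwarz inequality, the bad configurations contribute
\[
\langle c_0^\dagger1_{\rm bad}\phi_r|h\Psi\rangle
\le C\,\|1_{\rm bad}\phi_r\|^{1/2}\,\|(n_0+1)\phi_r\|^{1/2}\le C\epsilon^{1/2}.
\]
On the good ones we use $h_0\le\sqrt{h_0h_r}+|h_0-h_r|$. The first part contributes at most $\langle n_0h\rangle^{1/2}\langle n_rh\rangle^{1/2}$, and
\[
\langle n_xh\rangle\le\langle h\rangle^{1/2}\langle n_x^4\rangle^{1/4}\langle h^2\rangle^{1/4}\le Cg(r)^{1/2}.
\]
For the second part, good configurations have $\phi_r^2\le\lambda_*^2\phi_x\phi_{x+1}$ for $0\le x<r$. By Eq.~(\ref{eq:dirichlet}),
\[
\sum_{m\ \rm good}\phi_r^2(h_0-h_r)^2
\le r\lambda_*^2\sum_{x,m}\phi_x\phi_{x+1}(h_{x+1}-h_x)^2\le Cr\lambda_*^2/t .
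\]
Since $\|\phi_0\|^2=\rho$, the second part contributes at most $C\lambda_*(r/t)^{1/2}$.

On the other hand, Eq.~(\ref{eq:four}) gives $Y\ge G_t^+(0)G_t^-(0)-g(r)^2$. Altogether,
\begin{equation}
G_t^+(0)G_t^-(0)\le g(r)^2+C\left[g(r)^{1/2}+\epsilon^{1/2}+\lambda_*(r/t)^{1/2}\right],
\end{equation}
where $C$ does not depend on $r$, $\epsilon$, or $t$. We take $L\to\infty$, $t\to\infty$, $\epsilon\to0$, and $r\to\infty$, in this order. Since $g(r)\to0$ by Eq.~(\ref{eq:limit}), Eq.~(\ref{eq:spread}) follows.

\medskip

{\it Step 3: Spreading contradicts the decay of $g$.} Return to two copies of a large finite ring. For an integer $\ell\ge1$ and a finite set $F$ of pairs of sites, let
\[
B=\sum_{(x,y)\in F}p_x^\dagger p_y,\qquad
S=\sum_{|u|\le\ell}(p_u^\dagger p_u-q_u^\dagger q_u)=\sum_{|u|\le\ell}(a_u^\dagger b_u+b_u^\dagger a_u),
\]
and put $\mathcal M_k=\langle\Xi|S^ke^{-t(K_a+K_b)}B|\Xi\rangle$. In the $(p,q)$ basis $S$ is diagonal, while $\Xi$ and $e^{-t(K_a+K_b)}B\Xi$ are nonnegative. The $\mathcal M_k$ are thus the moments of a positive measure, and $\mathcal M_1^2\le\mathcal M_0\mathcal M_2$.

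Expanding in $a$ and $b$ gives
\begin{align*}
\mathcal M_0&=\sum_Fg(x-y),\qquad
\mathcal M_1=\sum_F\sum_{|u|\le\ell}G_t^+(x-u)\,G_t^-(y-u),\\
\mathcal M_2&=\sum_F\sum_{|u|,|v|\le\ell}\Bigl[\langle c_uc_v^\dagger\rangle\langle c_u^\dagger c_ve^{-tK}c_x^\dagger c_y\rangle
+\langle c_u^\dagger c_v\rangle\langle c_uc_v^\dagger e^{-tK}c_x^\dagger c_y\rangle\Bigr].
\end{align*}
By Eq.~(\ref{eq:four}), each four-point function in $\mathcal M_2$ is at most the sum of its two pairings. The pairings that contain $g(x-y)$ contribute at most $2(2\ell+1)\rho(N_0+1)\mathcal M_0$. The others contain a product $G_t^+G_t^-$. Summing these over all $x$, $y$, and $v$, and using Eq.~(\ref{eq:mass}), gives at most $2(2\ell+1)(N_0+1)^3$. Hence
\begin{equation}
\label{eq:moment}
\mathcal M_1^2\le C\ell\,\mathcal M_0(\mathcal M_0+1),
\end{equation}
with $C$ independent of $\ell$, $F$, and $t$. This inequality contains only two-point functions, so it holds for the limits of Step 1. By monotone convergence it then holds for infinite $F\subset\mathbb Z^2$.

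Let $\xi^+$ and $\xi^-$ be independent random integers with distributions proportional to the limits $G_t^+$ and $G_t^-$. Let $\ell_\pm$ be an integer median of $|\xi^\pm|$. By Eq.~(\ref{eq:limit}), no value of $\xi^\pm$ has probability above $G_t^\pm(0)$, so $(2\ell_\pm+1)G_t^\pm(0)\ge1/2$. Equation~(\ref{eq:spread}) then shows that $\ell=\max(\ell_+,\ell_-)$ tends to infinity with $t$.

Suppose $\ell=\ell_+$; otherwise exchange the roles of $x$ and $y$. Choose
\[
F=\{(x,y):\ |y|\le2\ell,\ |x-y|\ge\ell\}.
\]
The distributions are even, so with probability at least $1/8$ we have $|\xi^-|\le\ell\le|\xi^+|$ and $\xi^+\xi^-\le0$. In that event $(u+\xi^+,u+\xi^-)\in F$ for every $|u|\le\ell$. Both propagators have total weight at least one, and therefore $\mathcal M_1\ge(2\ell+1)/8$. However, by Eq.~(\ref{eq:limit}),
\[
\mathcal M_0=(4\ell+1)\sum_{|r|\ge\ell}g(r)
\le C\ell^{1/2}\Bigl[\sum_{|r|\ge\ell}r^2g(r)^2\Bigr]^{1/2}=o(\ell^{1/2}).
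\]
The left side of Eq.~(\ref{eq:moment}) is at least $\ell^2/16$, while the right side is $o(\ell^2)$. This contradiction proves (a).

\medskip

For (b), $\Delta_L\to\Delta=0$, so by (a) no subsequence has bounded $\sigma^2/L$. Moreover, Eq.~(\ref{eq:gapweight}) of the Appendix gives $\pi^2\limsup n_S\ge\limsup L\Delta_L$. The second statement of (b) then follows from Eq.~(\ref{eq:nSZ}).

For (c), the upper bound on $\sigma^2$ is Eq.~(\ref{eq:SWM}). It implies that $|Z|\to1$ and, by Eq.~(\ref{eq:N0}), that $N_0$ is bounded. Equation~(\ref{eq:compare}) did not use the hypothesis of (a). Its scalar product with $\phi_y$ gives $\rho\le\lambda g(1)+C/\lambda$, so $g(1)$ and hence $\Gamma$ are bounded away from zero. The lower bound on $\sigma^2$ now follows from Eq.~(\ref{eq:uncertainty}). The bound on $n_S$ is derived in the Appendix, which completes the proof.

\section{Discussion}

Reference~\cite{HMT} found $n_S^B=0$ by replacing the flux derivative with a finite difference at $\Phi=2\pi/L$. At that flux $e^{i\Phi LW}=1$ in every winding sector, so the difference cannot detect windings. The total displacement of the particles vanishes only modulo $L$. Equations~(\ref{eq:winding}), (\ref{eq:Bupper}), and (\ref{eq:Blower}) describe the true derivative, and confirm that the BWF is insulating as $L\to\infty$. By Eq.~(\ref{eq:sumrule}) and part (b), no fixed $\alpha$ can reproduce the polarization fluctuations of a gapless ground state.

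Anderson~\cite{Anderson} proposed a finite superfluid response for the commensurate solid. The analytic objection in Ref.~\cite{HMT} was made at leading order in $J/U$. Part (c) excludes such a response wherever the Mott gap is open. This is the expected behavior of a gapped system, and Watanabe~\cite{Watanabe} has shown a related insensitivity to twisted boundary conditions under the assumption of a spectral gap.

Parts (a) and (b) supply the converse. Because (a) is uniform in the couplings, it also shows that $\liminf_L\sigma^2/L$ diverges when $\Delta$ tends to zero from inside the Mott phase. No Luttinger liquid description or assumption about the nature of the transition is used.

The theorem has limits. The proof of (a) uses compactness and gives no rate for the divergence of $\sigma^2/L$. We obtain $\gamma=2$ when $n_S$ stays positive, and along a subsequence when $\limsup L\Delta_L>0$. We have not shown that either condition holds at every gapless point, and we do not determine the couplings at which the gap closes.

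\section{Conclusion}

For the one-dimensional BHM at integer filling, the ground state polarization amplitude decides whether the system is a Mott insulator. The localization length is finite exactly when the Mott gap is open, and in that case the superfluid weight is exponentially small. The BWF lies on the insulating side of this criterion for every value of its parameter, with a variance fixed by its kinetic energy.

\section*{Appendix: Size dependence of the gap and of the superfluid weight}

We first compare rings of $L$ and $2L$ sites. The lower bound below is an operator analog of the two-lift inequality for matchings~\cite{Csikvari}. We use the fact that replacing the off-diagonal elements of a Hermitian matrix by minus their moduli cannot raise its lowest eigenvalue.

Write the long ring in terms of $a_x=c_x$ and $b_x=c_{x+L}$, with $1\le x\le L$. Its Hamiltonian differs from Eq.~(\ref{eq:double}) only in the closing term $-J(X+X^\dagger)$. For two separate rings, $X=p_1^\dagger p_L+q_1^\dagger q_L$. For the long ring,
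\[
X=a_1^\dagger b_L+b_1^\dagger a_L=p_1^\dagger p_L-q_1^\dagger q_L .
\]
Together with the convexity of $E_L$, this gives
\begin{equation}
\label{eq:coverlower}
E_{2L}(M)\ge E_L(\lfloor M/2\rfloor)+E_L(\lceil M/2\rceil).
\end{equation}

Two separate rings with total fluxes $\pm\pi/2$ have, after a gauge transformation, $X=ia_1^\dagger a_L-ib_1^\dagger b_L=p_1^\dagger q_L-q_1^\dagger p_L$. Taking moduli changes this to $p_1^\dagger q_L+q_1^\dagger p_L=ib_1^\dagger a_L-ia_1^\dagger b_L$. The substitution $b_x\to ib_x$ turns the result into the long ring. With Eq.~(\ref{eq:parabola}) at $\Phi=\pm\pi/(2L)$, we obtain
\begin{equation}
\label{eq:coverupper}
E_{2L}(2M)\le2E_L(M)+\frac{\pi^2n_S}{4L},
\end{equation}
where $n_S\le2JM/L$ refers to $M$ particles on $L$ sites.

Iterating Eqs.~(\ref{eq:coverlower}) and (\ref{eq:coverupper}) over the sizes $2^kL$ gives
\[
0\le L\,e(M/L)-E_L(M)\le\frac{\pi^2JM}{3L^2}.
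\]
Hence $\Delta_L=L[e(\rho+1/L)+e(\rho-1/L)-2e(\rho)]+O(1/L)$, which tends to $\Delta$. The same two inequalities give $\Delta_{2L}\ge\Delta_L-\pi^2n_S(L)/(2L)$, where $n_S(L)$ is the weight on $L$ sites at filling $\rho$. Iteration yields
\begin{equation}
\label{eq:gapweight}
L(\Delta_L-\Delta)\le\pi^2\sup_{k\ge0}n_S(2^kL).
\end{equation}

Now let $\Delta>0$, and allow the constants to depend on $\Delta$. We derive an inequality of Simon's type~\cite{Simon} from a Ward identity, in the manner of Aizenman and Simon~\cite{AizenmanSimon}. For the spin-$\frac12$ XY model such an inequality was recently proved by another method~\cite{Heeney}.

Use imaginary-time operators $O(t)=e^{tK}Oe^{-tK}$ and time ordering $\mathcal T$. Put $G(x,t)=\langle\mathcal Tc_x(t)c_0^\dagger\rangle$ and $\chi(x)=\int_{-\infty}^\infty G(x,t)\,dt$. Since $N_0$ is bounded, Eq.~(\ref{eq:mass}) gives $\sum_x\chi(x)\le4(N_0+1)/\Delta_L\le C$. For large $L$ there is therefore an integer $1\le R\le C$ with $2J[\chi(R)+\chi(R+1)]\le1/2$.

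Let $\mathcal N=\sum_{|u|\le R}n_u$ and $|x|>R$. The function $\tau\mapsto\langle\mathcal Tc_x(t)c_0^\dagger\,\mathcal N(\tau)\rangle$ has equal limits at $\tau=\pm\infty$. Its only jump is at $\tau=0$ and has size $G(x,t)$. Thus
\[
G(x,t)=-\int d\tau\,\bigl\langle\mathcal Tc_x(t)c_0^\dagger\,[K,\mathcal N](\tau)\bigr\rangle .
\]
The commutator is a sum of four terms $\pm Jc_v^\dagger c_u$, with $(u,v)=\pm(R,R+1)$ or $\pm(R+1,R)$, and it has zero expectation. Applying Eq.~(\ref{eq:four}) to each term and integrating over $t$ gives
\[
\chi(x)\le J\sum_{(u,v)}\chi(u)\,\chi(x-v)\le\tfrac12\max_{|y|\ge|x|-R-1}\chi(y).
\]
By iteration, $\chi(x)\le Ce^{-|x|/C}$.

Finally, place Peierls phases on the two bonds $(0,1)$ and $(x,x+1)$, with $x=\lfloor L/2\rfloor$. The energy depends only on their sum, so its mixed second derivative is $n_S/L$. With $j_x=-iJ(c_{x+1}^\dagger c_x-c_x^\dagger c_{x+1})$, second-order perturbation theory gives
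\[
n_S=-2L\operatorname{Re}\int_0^\infty\langle j_0e^{-tK}j_x\rangle\,dt .
\]
Since $\langle j_x\rangle=0$, Eq.~(\ref{eq:four}) bounds the integrand by four terms of the form $J^2G_t^+(y)G_t^-(y')$, with $|y|\ge x-1$. Using $G_t^-\le\rho$, we conclude that
\[
n_S\le8J^2\rho L\max_{|y|\ge x-1}\chi(y),
\]
which is exponentially small in $L$.

\end{document}
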